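\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

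\begin{document}
\title[Directional tails and the Kolmogorov property]
{Directional tails and the Kolmogorov property inside the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that for a cellular automaton of any dimension, with any
invariant measure, the spatial entropies of the remote pasts seen at
different velocities add, and their sum is at most the entropy of the
measure. For a measure of completely positive entropy, and in
particular for every surjective automaton with the uniform measure,
these remote pasts are independent, and the dynamics has the Kolmogorov
property at all but countably many velocities. The same holds for
probabilistic cellular automata and finite range interacting particle
systems. For one-dimensional automata it is further proved that the
directional Pinsker algebra is the same in all but countably many
directions, and that ``countably'' cannot be replaced by ``finitely''.
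\end{abstract}

\maketitle

\section{Introduction}
Fix a finite set $A$ and an integer $d\ge1$, and write $|\cdot|$ for
the maximum norm. A \emph{cellular automaton} (CA) is a continuous map
$F:A^{\Z^d}\to A^{\Z^d}$ commuting with the shifts $\tau^x$, where
$(\tau^xz)_y=z_{x+y}$. It has a \emph{radius} $r$ such that $(Fz)_x$
depends only on the $z_y$ with $|y-x|\le r$. A probability measure
$\mu$ is \emph{invariant} if it is preserved by $F$ and by the shifts.
Such a measure determines a stationary random space-time diagram
$(\xi_{x,t})_{x\in\Z^d,\,t\in\Z}$, in which each row has law $\mu$ and
is the image under $F$ of the preceding row. For a nonempty compact set
$K\subset\R^d$ of velocities, put
\begin{equation}\label{eq:tail}
\cC_n(K)=\sigma\big(\xi_{x,t}:\ t\le -n,\ \dist(x/t,K)\le 1/n\big),
\qquad \cT(K)=\bigcap_{n\ge1}\cC_n(K).
\end{equation}
We call $\cT(K)$ the \emph{directional tail} of $K$, and write $\cT(v)$
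when $K=\{v\}$.

Consider an observer who moves through the diagram with velocity $v$
and looks through a bounded window. If $\mu$ is a product measure and
$|v|>r$, the observer outruns the influence of every initial symbol, so
the observations obey Kolmogorov's zero-one law. The problem treated in
this paper is to what extent this randomness persists inside the light
cone $|v|\le r$, where the same information may return to the observer
again and again. The basic case is a surjective CA with the uniform
measure, which is always invariant \cite{He,MK}. The identity map shows
that some velocities have to be excluded.

Mixing and the Kolmogorov property are known for special classes of
rules, notably permutative ones; see Shirvani and Rogers \cite{SR},
Kleveland \cite{Kl} and Shereshevsky \cite{Sh}. The study of a general
CA direction by direction goes back to Milnor \cite{Mi} and Sinai
\cite{Si}, and Park \cite{Pa} proved that Milnor's directional entropy
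is continuous for the $\Z^2$-action of a CA. Boyle and Lind \cite{BL}
showed that many properties are constant, or vary regularly, on a
connected set of expansive directions. This leaves the nonexpansive
directions, which may fill an interval. Liu and Xu \cite{LX} introduced
the directional Pinsker algebra, and used it to obtain directional
stable sets and chaos from positive directional entropy.

The general results that we know inside the light cone are spectral,
and concern time averages. Pugh and Shub \cite{PS} proved that an
ergodic $\R^2$-action is ergodic in all but countably many directions.
Robinson, Rosenblatt and \c{S}ahin \cite{RRS} characterized directional
ergodicity and weak mixing in terms of the spectrum; see also
\cite{LLY,RSa}. For quantum lattice systems, Doyon \cite{Do} and
Ampelogiannis and Doyon \cite{AD} asked what remains of spatial
clustering within the light cone, and proved that time averages of
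correlations tend to zero at almost every speed, in rational spatial
directions. The Kolmogorov property is not a spectral property, so it
is out of reach of these methods.

We show that it holds at all but countably many velocities, with no
assumption on the rule. Below, $h$ always denotes entropy with respect
to the \emph{spatial} shifts, and a \emph{box} is a product of $d$
compact intervals, which may be degenerate. Our main results are the
following.

\begin{thm}\label{thm-1}
Let $F$ be a CA with an invariant measure $\mu$. If
$K_1,\dots,K_k\subset\R^d$ are pairwise disjoint boxes, then
\[
h\Big(\bigvee_{j=1}^k\cT(K_j)\Big)=\sum_{j=1}^k h\big(\cT(K_j)\big)\le h(\mu).
\]
In particular, $\sum_{v\in\R^d}h(\cT(v))\le h(\mu)$.
\end{thm}

Recall that $\mu$ has \emph{completely positive entropy} (c.p.e.) if
every nontrivial finite partition has positive spatial entropy. Product
measures are examples. Let $T^p$, $p\in\Z^{d+1}$, be the translations
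of the diagram. We say that a sequence $(x_k,t_k)$ in $\Z^{d+1}$
\emph{has velocity $v$} if $t_k\to+\infty$ and $x_k/t_k\to v$.

\begin{thm}\label{thm-2}
Let $F$ be a CA with an invariant c.p.e.\ measure $\mu$. Then the
directional tails of pairwise disjoint boxes are independent, and
$\cT(v)$ is trivial for all but countably many $v\in\R^d$. Whenever
$\cT(v)$ is trivial, the following hold.
\begin{enumerate}
\item For every $b>0$, the $\sigma$-algebra
$\bigcap_n\sigma(\xi_{x,t}:t\ge n,\ |x-tv|\le b)$ is trivial.
\item If $v=y/q$ with $y\in\Z^d$ and $q\in\mathbb N$, then $T^{(y,q)}$,
which is the natural extension of $\tau^yF^q$, is a Kolmogorov
automorphism.
\item If $f_0,\dots,f_s$ are bounded measurable functions of the
diagram, and the sequence $(p_k^i-p_k^{i-1})_k$ has velocity $v$ for
$i=1,\dots,s$, then
\[
\lim_{k\to\infty}\E\prod_{i=0}^s f_i\circ T^{p_k^i}=\prod_{i=0}^s\E f_i .
\]
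\end{enumerate}
\end{thm}

In dimension one the directional tail can be identified for every
velocity and every invariant measure. Let $\Pi$ be the Pinsker algebra
of the spatial shift acting on the diagram. Let $\Pi_v$ be the
directional Pinsker algebra, which consists of the events of zero
directional entropy in the direction $(v,1)$; see \eqref{eq:Piv}.

\begin{thm}\label{thm-3}
Let $F$ be a one-dimensional CA with an invariant measure $\mu$. Then
$\Pi\subset\Pi_v=\cT(v)$ for every $v\in\R$, and $\Pi_v=\Pi$ for all
but countably many $v$.
\end{thm}

Rokhlin and Sinai \cite{RS} realized the Pinsker algebra as the tail of
a partition that is refined slowly as time recedes, a construction used
in \cite{BHS} to produce asymptotic pairs. It gives no control of the
rate of refinement. The identity $\Pi_v=\cT(v)$ says that for a CA the
window may widen at any sublinear rate without enlarging the tail. It
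is analogous to the theorem of Ledrappier and Young \cite{LY} that the
Pinsker algebra of a $C^2$ diffeomorphism consists of the sets
saturated by unstable manifolds.

The proofs rest on one estimate. Follow a large cube backward in time,
and let its faces move with velocities just outside $K$. Then almost no
information about $\cT(K)$ enters through the moving faces, so whatever
the cube knows about $\cT(K)$ is already present in a box in a much
earlier row. For disjoint sets of velocities these earlier boxes are
disjoint, and disjoint boxes in one row share very little information.
Measuring the information that crosses a moving boundary by
conditioning on a slanted quadrant is an idea of Sinai \cite{Si}.

Theorems~\ref{thm-1} and~\ref{thm-2} remain true for probabilistic CA
and for interacting particle systems (Theorem~\ref{thm:stoch}).
Section~4 shows that the exceptional set in Theorem~\ref{thm-3} can be
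any nonempty countable subset of $(0,1]$.

\section{Preliminaries}
Let $T$ be a measure preserving action of $\Z^{d+1}=\Z^d\times\Z$ on a
Lebesgue space $(\Omega,\PP)$. All $\sigma$-algebras are taken modulo
null sets. All partitions are countable and have finite entropy. We
identify a discrete random variable with its partition, and a partition
with the $\sigma$-algebra it generates. For a partition $\alpha$ and
$E\subset\Z^{d+1}$, put $\alpha^E=\bigvee_{p\in E}T^{-p}\alpha$. A set
$\Lambda\subset\Z^d$ is identified with $\Lambda\times\{0\}$. We write
\[
B_m=\{x\in\Z^d:|x|\le m\},\qquad Q_m=B_m\times\{-m,\dots,0\}.
\]
A $\sigma$-algebra is \emph{shift invariant} if it is invariant under
$\Z^d\times\{0\}$, and \emph{$T$-invariant} if it is invariant under
all of $\Z^{d+1}$.

For a shift invariant $\cG$, the spatial entropy $h(\alpha|\cG)$ is the
limit of $H(\alpha^\Lambda|\cG)/\#\Lambda$ along lattice boxes
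$\Lambda\subset\Z^d$ all of whose sides tend to infinity. It equals the
entropy of $\alpha$ conditioned on $\cG$ and on the lexicographic past
of $\alpha$ in $\Z^d$. Hence the chain rule gives
\begin{equation}\label{eq:lower}
H(\alpha^\Lambda|\cG)\ge \#\Lambda\cdot h(\alpha|\cG)
\quad\text{for every finite }\Lambda\subset\Z^d .
\end{equation}
For a shift invariant $\cA$, let $h(\cA|\cG)$ be the supremum of
$h(\alpha|\cG)$ over the finite partitions $\alpha\subset\cA$. We omit
$\cG$ when it is trivial. For shift invariant $\cA,\cB,\cG$ we have the
Abramov-Rokhlin formula (see \cite{WZ,GTW})
\begin{equation}\label{eq:AR}
h(\cA\vee\cB|\cG)=h(\cB|\cG)+h(\cA|\cB\vee\cG).
\end{equation}
In particular, $h(\cA|\cB)=h(\cA)$ if $h(\cB)=0$. We say that $\cA$ has
c.p.e.\ if $h(\alpha)>0$ for every nontrivial finite partition
$\alpha\subset\cA$.

We need two known lemmas. The first is due to Rokhlin and Sinai
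\cite{RS}; see \cite[\S\S11--12]{Ro}.

\begin{lem}\label{lem:RS}
Let $S$ be an automorphism of a Lebesgue space, with Pinsker algebra
$\Pi(S)$.
\begin{enumerate}
\item For every partition $\zeta$ of finite entropy,
$\bigcap_n\bigvee_{t\ge n}S^{-t}\zeta\subset\Pi(S)$.
\item If $\cA\subset S^{-1}\cA$ and $\bigvee_{m\in\Z}S^{-m}\cA$ is the
whole $\sigma$-algebra, then $\Pi(S)\subset S^{-m}\cA$ for every
$m\in\Z$.
\end{enumerate}
\end{lem}

The second goes back to Berg \cite{Be}; see also \cite{GTW}. We include
a short derivation from the uniform mixing theorem of Rudolph and
Weiss.

\begin{lem}\label{lem:indep}
Let $\cA$ and $\cB$ be shift invariant. If $\cA$ has c.p.e.\ and
$h(\cA|\cB)=h(\cA)<\infty$, then $\cA$ and $\cB$ are independent.
\end{lem}
\begin{proof}
Let $h_N$ denote entropy for the subgroup $N\Z^d$. Then
$h_N(\cA|\cB)=N^dh(\cA|\cB)=N^dh(\cA)=h_N(\cA)$. Take a finite
partition $\alpha\subset\cA$ and put $\cA_N=\alpha^{N\Z^d}$. By
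\eqref{eq:AR},
\[
h_N(\alpha|\cB)+h_N(\cA|\cA_N\vee\cB)=h_N(\alpha)+h_N(\cA|\cA_N).
\]
All four terms are finite, and each term on the left is at most the
corresponding term on the right. Hence
$H(\alpha|\cB)\ge h_N(\alpha|\cB)=h_N(\alpha)$. By \cite{RW}, in a
c.p.e.\ system $H(\alpha^\Lambda)/\#\Lambda$ is arbitrarily close to
$H(\alpha)$, uniformly over the finite sets $\Lambda$ whose points are
far enough apart. Thus $h_N(\alpha)\to H(\alpha)$ as $N\to\infty$, and
so $H(\alpha|\cB)=H(\alpha)$.
\end{proof}

The following setting covers deterministic and stochastic dynamics at
once.

\begin{de}\label{de:local}
A \emph{local system} consists of an action $T$ as above and two random
variables, the \emph{state} $\xi$, which is discrete with
$H(\xi)<\infty$, and the \emph{noise} $w$. With $\xi_p=\xi\circ T^p$
and $w_p=w\circ T^p$, we require that
\begin{enumerate}
\item[(L1)] for every $t$, the families $(w_{x,s})_{x\in\Z^d,\,s>t}$
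and $(\xi_{x,s})_{x\in\Z^d,\,s\le t}$ are independent;
\item[(L2)] $\sum_{j\ge0}\rho(j)<\infty$, where
$\rho(j)=H\big(\xi\,\big|\,\xi^{B_j\times\{-1\}}\vee
\sigma(w_{x,0}:x\in\Z^d)\big)$.
\end{enumerate}
\end{de}

The diagram of a CA of radius $r$ is a local system, with constant
noise and $\rho(j)=0$ for $j\ge r$.

For a local system, let $\mu$ be the law of a row, so that
$h(\mu)=h(\xi)\le H(\xi)$, and define $\cT(K)$ by \eqref{eq:tail}. Put
\[
\cR_t=\xi^{\Z^d\times\{t\}},\quad \cF=\bigvee_{t}\cR_t,\quad
\cT=\bigcap_n\bigvee_{t\le-n}\cR_t,\quad
\cN=\sigma(w_p:p\in\Z^{d+1}).
\]
Since $\rho(j)\to0$, we have
\begin{equation}\label{eq:rows}
\cR_{t}\subset\cR_{t-1}\vee\sigma(w_{x,t}:x\in\Z^d).
\end{equation}
The spatial Pinsker algebra is
$\Pi=\{E\in\cF:h(\{E,E^c\})=0\}$. It is $T$-invariant, and $h(\Pi)=0$.
With $\Gamma_n(v)=\{(x,t)\in\Z^{d+1}:0\le t<n,\ |x-tv|\le1\}$, the
directional Pinsker algebra is
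\begin{equation}\label{eq:Piv}
\Pi_v=\big\{E\in\cF:\ H\big(\{E,E^c\}^{\Gamma_n(v)}\big)=o(n)\big\}.
\end{equation}
A wider strip gives the same $\Pi_v$, since it is covered by a bounded
number of translates of $\Gamma_n(v)$.

\begin{lem}\label{lem:tail}
In every local system:
\begin{enumerate}
\item $\cT(K)$ is $T$-invariant and is contained in $\cT$;
\item $\cT$ is independent of $\cN$;
\item $h(\cT)\le h(\mu)$;
\item if $\mu$ has c.p.e., then so does $\cT$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) As $K$ is bounded, for any $p\in\Z^{d+1}$ and $n\ge1$ we have
$T^{-p}\cC_{n'}(K)\subset\cC_n(K)$ for all large $n'$. This gives
invariance, and the inclusion is clear.

(2) By (L1), $\cT$ is independent of the noise after time $t$, for
every $t$. Let $t\to-\infty$.

(3) By \eqref{eq:rows}, $\cR_{-m}\vee\cN$ increases to $\cF\vee\cN$ as
$m\to\infty$. Given a finite partition $\alpha\subset\cT$ and
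$\delta>0$, we may therefore choose $m$ and $j$ with
$H(\alpha|\xi^{B_j\times\{-m\}}\vee\cN)<\delta$. By (2),
\[
H(\alpha^{B_n})=H(\alpha^{B_n}|\cN)\le
H\big(\xi^{B_{n+j}\times\{-m\}}\big)+\delta\,\#B_n .
\]
Hence $h(\alpha)\le h(\mu)+\delta$.

(4) Let $\alpha\subset\cT$ be a finite partition with $h(\alpha)=0$.
By \eqref{eq:AR} and Lemma~\ref{lem:indep}, applied to $\cA=\cR_t$ and
$\cB=\alpha^{\Z^d}$, the partition $\alpha$ is independent of $\cR_t$.
By (L1), the noise after time $t$ is independent of $\alpha\vee\cR_t$.
It follows from \eqref{eq:rows} that $\alpha$ is independent of
$\bigvee_{s\ge t}\cR_s$. Letting $t\to-\infty$, we find that $\alpha$
is independent of $\cF$, and so it is trivial.
\end{proof}

\section{Proofs of the main results}
We begin with the estimate on widening boxes and deduce
Theorem~\ref{thm-1}. Theorems~\ref{thm-2} and~\ref{thm-3} come next,
and stochastic dynamics last. Unless stated otherwise, we work with an
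arbitrary local system.

\subsection{Information in a widening box}
Let $K$ be a box, and let $I=\prod_{i=1}^d[a_i,b_i]$ be a box with
rational vertices whose interior contains $K$. Let $\cL$ be the set of
the $2d$ linear forms
\[
(x,t)\mapsto x_i-b_it,\qquad (x,t)\mapsto a_it-x_i\qquad(1\le i\le d).
\]
For $t<0$, all of them are nonnegative at $(x,t)$ if and only if
$x/t\in I$. Fix an integer $c\ge\max_i\max(|a_i|,|b_i|)$, so that
\begin{equation}\label{eq:lip}
|\ell(x,t)|\le|x|+c|t|\qquad(\ell\in\cL).
\end{equation}
Fix also an integer $L\ge1$, and define
\begin{align*}
C_n&=\{(x,t)\in\Z^{d+1}:\ -Ln\le t\le0,\ \
\ell(x,t)\ge-n\text{ for all }\ell\in\cL\},\\
D_n&=\{(x,t)\in C_n:\ t=-Ln\}.
\end{align*}
The slice of $C_n$ at time $t$ is the set of lattice points of the box
$[-n,n]^d+tI$. Thus the top slice is $B_n$, and $D_n$ is the base. In
the next two lemmas $K$, $I$ and $L$ are fixed and $n\to\infty$.

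\begin{lem}\label{lem:key}
We have
\[
H\big(\xi^{C_n}\,\big|\,\xi^{D_n}\vee\cN\big)-
H\big(\xi^{C_n}\,\big|\,\xi^{D_n}\vee\cN\vee\cT(K)\big)=o(n^d).
\]
\end{lem}
\begin{proof}
Order $\Z^{d+1}$ first by time and then lexicographically in space, and
let $\Phi$ be the set of points that precede the origin. For
$p\in C_n$, put $\Phi_p=\Phi\cap(C_n-p)$. Both $\cN$ and $\cT(K)$ are
$T$-invariant. By the chain rule, the difference in the lemma therefore
equals $\sum_{p\in C_n\setminus D_n}J(p)$, where
\[
J(p)=H\big(\xi\,\big|\,\xi^{\Phi_p}\vee\cN\big)-
H\big(\xi\,\big|\,\xi^{\Phi_p}\vee\cN\vee\cT(K)\big)\in[0,H(\xi)].
\]

Define $\dep(p)=\min_{\ell\in\cL}(n+\ell(p))\ge0$. For given $\ell$,
$t$ and $j\in\Z$, the condition $j\le n+\ell(x,t)<j+1$ determines one
coordinate of $x$. The slices of $C_n$ have sides at most $(2+2cL)n$.
So there is a constant $M$, depending only on $d$, $c$ and $L$, with
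\begin{equation}\label{eq:count}
\#\{p\in C_n:\ j\le\dep(p)<j+1\}\le Mn^d\qquad(j\ge0,\ n\ge1).
\end{equation}
Fix an integer $j_0>c$ and a number $\delta>0$. We divide the points of
$C_n\setminus D_n$ into three classes.

\emph{Deep points.} Suppose that $j\le\dep(p)<j+1$ with $j\ge j_0$. By
\eqref{eq:lip}, $B_{j-c}\times\{-1\}\subset\Phi_p$, and so
$J(p)\le\rho(j-c)$. By \eqref{eq:count}, these points contribute at
most $Mn^d\sum_{j\ge j_0}\rho(j-c)$.

\emph{Points near exactly one face.} Let $q$ be a common denominator of
the $a_i$ and $b_i$. Consider the finitely many sets
\[
\Phi(\ell,u)=\{p'\in\Phi:\ \ell(p')\ge-u\},\qquad
\ell\in\cL,\quad u\in q^{-1}\Z\cap[0,j_0).
\]
They do not depend on $n$. Each of them contains every lattice point
$(x,t)$ with $t<0$ and $x/t\in I$. Since $K$ lies in the interior of
$I$, it follows that
\begin{equation}\label{eq:contain}
\cT(K)\subset\xi^{\Phi(\ell,u)} .
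\end{equation}
By martingale convergence, there is an integer $m\ge j_0$ such that for
all these $\ell$ and $u$,
\begin{equation}\label{eq:mart}
H\big(\xi\,\big|\,\xi^{\Phi(\ell,u)\cap Q_m}\vee\cN\big)-
H\big(\xi\,\big|\,\xi^{\Phi(\ell,u)}\vee\cN\big)\le\delta .
\end{equation}
The second class consists of the points $p=(x,t)$ with $t\ge-Ln+m$ for
which one form $\ell$ satisfies $u:=n+\ell(p)<j_0$, while every other
form $\ell'$ satisfies $n+\ell'(p)\ge(1+c)m$. For such a point,
\eqref{eq:lip} gives
\[
\Phi(\ell,u)\cap Q_m\subset\Phi_p\subset\Phi(\ell,u).
\]
So the first term of $J(p)$ is at most the first term in
\eqref{eq:mart}. By \eqref{eq:contain}, the second term of $J(p)$ is at
least the second term in \eqref{eq:mart}. Hence $J(p)\le\delta$, and
these points contribute at most $Mn^dj_0\delta$.

\emph{The remaining points.} These have depth less than $j_0$, and
either $t<-Ln+m$, or $n+\ell(p)<(1+c)m$ for two different forms $\ell$.
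There are $O(n^{d-1})$ points of the first kind. The two forms that
involve the same coordinate have a nonnegative sum on $C_n$. So for
large $n$ a point of the second kind involves two different
coordinates, and at each time both are confined to a bounded number of
values. There are again $O(n^{d-1})$ such points, and none if $d=1$.

Adding the three contributions, we obtain
\[
\limsup_{n\to\infty}\frac1{n^d}\sum_{p\in C_n\setminus D_n}J(p)\le
M\sum_{j\ge j_0}\rho(j-c)+Mj_0\delta .
\]
Let $\delta\to0$ and then $j_0\to\infty$, and use (L2).
\end{proof}

\begin{lem}\label{lem:loc}
Let $\alpha\subset\cT(K)$ be a finite partition. Let
$E_n\subset\Z^{d+1}$ be sets with $\#E_n=O(n^d)$ such that, for each
fixed $m$, all but $o(n^d)$ points $p\in E_n$ satisfy
$p+Q_m\subset C_n$. Then
\[
H\big(\alpha^{E_n}\,\big|\,\xi^{D_n}\vee\cN\big)=o(n^d).
\]
In particular, this holds for $E_n=B_n$.
\end{lem}
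\begin{proof}
Write $\cG=\xi^{D_n}\vee\cN$. Expanding
$H(\alpha^{E_n}\vee\xi^{C_n}|\cG)$ in two ways gives
\[
H(\alpha^{E_n}|\cG)=
\big[H(\xi^{C_n}|\cG)-H(\xi^{C_n}|\cG\vee\alpha^{E_n})\big]
+H(\alpha^{E_n}|\xi^{C_n}\vee\cG).
\]
Since $\alpha^{E_n}\subset\cT(K)$, the bracket is $o(n^d)$ by
Lemma~\ref{lem:key}. Let $\delta>0$. As
$\alpha\subset\bigvee_{t\le0}\cR_t$, there is $m$ with
$H(\alpha|\xi^{Q_m})<\delta$. The last term is then at most
\[
\sum_{p\in E_n}H(T^{-p}\alpha\,|\,\xi^{C_n})\le\delta\,\#E_n+o(n^d).
\]
This proves the first assertion. For the second, note that by
\eqref{eq:lip} we have $(x,0)+Q_m\subset C_n$ whenever
$|x|\le n-(1+c)m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Choose pairwise disjoint boxes $I_j$ with rational vertices, with $K_j$
in the interior of $I_j$. Choose $L$ so large that the boxes
$[-1,1]^d-LI_j$ are pairwise disjoint. Then the corresponding bases
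$D_n^1,\dots,D_n^k$ are pairwise disjoint lattice boxes in the row
$t=-Ln$, with sides of order $n$.

For partitions $\beta_1,\dots,\beta_k$, put
\[
\Delta(\beta_1,\dots,\beta_k)=\sum_jH(\beta_j|\cN)-
H\Big(\bigvee_j\beta_j\,\Big|\,\cN\Big)\ge0 .
\]
For any further partitions $\gamma_1,\dots,\gamma_k$, the chain rule
gives
\begin{equation}\label{eq:Delta}
\begin{split}
\Delta(\beta_1,\dots,\beta_k)
&\le\Delta(\beta_1\vee\gamma_1,\dots,\beta_k\vee\gamma_k)\\
&\le\Delta(\gamma_1,\dots,\gamma_k)+\sum_jH(\beta_j|\gamma_j\vee\cN).
\end{split}
\end{equation}
Indeed, the first inequality amounts to
$H(\bigvee_j\gamma_j|\bigvee_j\beta_j\vee\cN)\le
\sum_jH(\gamma_j|\beta_j\vee\cN)$, and the second to
$H(\bigvee_j\beta_j|\bigvee_j\gamma_j\vee\cN)\ge0$.

Take finite partitions $\alpha_j\subset\cT(K_j)$, and put
$\beta_j=\alpha_j^{B_n}$ and $\gamma_j=\xi^{D_n^j}$. By the definition
of spatial entropy and by \eqref{eq:lower},
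\[
H(\gamma_j|\cN)=\#D_n^j\cdot h(\xi|\cN)+o(n^d),\qquad
H\Big(\bigvee_j\gamma_j\,\Big|\,\cN\Big)\ge\sum_j\#D_n^j\cdot h(\xi|\cN).
\]
Hence $\Delta(\gamma_1,\dots,\gamma_k)=o(n^d)$. Now \eqref{eq:Delta}
and Lemma~\ref{lem:loc} show that
$\Delta(\beta_1,\dots,\beta_k)=o(n^d)$. Since
$\bigvee_j\beta_j\subset\cT$, Lemma~\ref{lem:tail}(2) lets us drop the
conditioning on $\cN$. Dividing by $\#B_n$, we get
\[
h\Big(\bigvee_j\alpha_j\Big)=\sum_jh(\alpha_j).
\]
Letting each $\alpha_j$ increase to $\cT(K_j)$ gives the equality in
the theorem. The inequality follows from Lemma~\ref{lem:tail}(3).
Finally, distinct points are disjoint boxes, which gives the last
assertion.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-2} and \ref{thm-3}}
We first show that $\cT(v)$ contains the usual obstructions to the
Kolmogorov property at velocity $v$. The skew product in the proof is a
standard device for irrational directions; compare \cite{LX}.

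\begin{lem}\label{lem:skew}
For every $v\in\R^d$, the $\sigma$-algebra $\cT(v)$ contains
\begin{enumerate}
\item the directional Pinsker algebra $\Pi_v$;
\item the tail $\bigcap_n\sigma(\xi_{x,t}:t\ge n,\ |x-tv|\le b)$, for
every $b>0$;
\item the Pinsker algebra of $T^{(y,q)}$ acting on $\cF$, if $v=y/q$
with $y\in\Z^d$ and $q\in\mathbb N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Theta$ be the Borel $\sigma$-algebra of $[0,1)^d$. Equip
$(\Omega\times[0,1)^d,\cF\otimes\Theta)$ with the product of $\PP$ and
Lebesgue measure. Define an automorphism $S$ of this space by
\[
S^t(\omega,\theta)=\big(T^{(\lfloor\theta+tv\rfloor,\,t)}\omega,\
\{\theta+tv\}\big)\qquad(t\in\Z),
\]
where integer and fractional parts are taken coordinatewise. Note that
$|\lfloor\theta+tv\rfloor-tv|\le1$. The variables
$\eta_{x,t}=\xi_{x+\lfloor\theta+tv\rfloor,\,t}$ satisfy
$\eta_{x,t}\circ S=\eta_{x,t+1}$. We claim that for $E\in\cF$,
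\begin{equation}\label{eq:claim}
E\times[0,1)^d\in\Pi(S)\quad\Longrightarrow\quad E\in\cT(v).
\end{equation}
Fix $N\ge1$, and for $m\in\Z$ put
\[
\cA_m=\Theta\vee\sigma\big(\eta_{x,t}:\ t\le m,\ |x|\le(m-t)/(2N)\big).
\]
Then $\cA_m\subset\cA_{m+1}=S^{-1}\cA_m$ and
$\bigvee_m\cA_m=\cF\otimes\Theta$. By Lemma~\ref{lem:RS}(2),
$\Pi(S)\subset\cA_{-2N}$. For $t\le-2N$ we have $|t|/(2N)+1\le|t|/N$,
so $\cA_{-2N}\subset\cC_N(v)\otimes\Theta$. Since $\Theta$ is
independent of $\cF$, a set $E$ as in \eqref{eq:claim} satisfies
$1_E=\E(1_E|\cC_N(v)\otimes\Theta)=\E(1_E|\cC_N(v))$. As $N$ is
arbitrary, the claim follows.

Put $\kappa_t=\lfloor\theta+(t+1)v\rfloor-\lfloor\theta+tv\rfloor$.
This finite-valued process is stationary under $S$. It is a factor of a
rotation, so it has zero entropy. Moreover
$\lfloor\theta+tv\rfloor=\kappa_0+\dots+\kappa_{t-1}$ for $t\ge0$.

(1) Let $E\in\Pi_v$ and $\alpha=\{E,E^c\}$. Then
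\[
H\Big(\bigvee_{t=0}^{n-1}S^{-t}\alpha\Big)\le
H(\kappa_0,\dots,\kappa_{n-1})+H\big(\alpha^{\Gamma_n(v)}\big)=o(n),
\]
so \eqref{eq:claim} applies.

(2) Put $\zeta_t=\big(\kappa_t,(\eta_{x,t})_{|x|\le b+1}\big)$, and let
$n\ge0$. Because $\kappa$ has zero entropy, $(\kappa_t)_{t\ge n}$
determines the whole process $\kappa$, and hence all the
$\lfloor\theta+tv\rfloor$ with $t\ge0$. So $(\zeta_t)_{t\ge n}$
determines every $\xi_{x,t}$ with $t\ge n$ and $|x-tv|\le b$. The tail
in question is therefore contained in the tail of $\zeta$. Now apply
Lemma~\ref{lem:RS}(1) and \eqref{eq:claim}.

(3) Here $S^q=T^{(y,q)}\times\mathrm{id}$ and $\Pi(S^q)=\Pi(S)$, so
\eqref{eq:claim} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
By Lemma~\ref{lem:tail}, every $\cT(K)$ has c.p.e.\ and finite entropy.
If $K_1,\dots,K_k$ are pairwise disjoint boxes, Theorem~\ref{thm-1} and
\eqref{eq:AR} give
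\[
h\Big(\cT(K_k)\,\Big|\,\bigvee_{j<k}\cT(K_j)\Big)=h\big(\cT(K_k)\big).
\]
By Lemma~\ref{lem:indep} and induction on $k$, the $\cT(K_j)$ are
independent. Also, Theorem~\ref{thm-1} shows that $h(\cT(v))=0$ for all
but countably many $v$. For these $v$ the $\sigma$-algebra $\cT(v)$ is
trivial, because it has c.p.e.

Suppose now that $\cT(v)$ is trivial. Assertions (1) and (2) follow
from Lemma~\ref{lem:skew}. For (3), by approximation we may assume that
each $f_i$ depends on finitely many coordinates. After composing with
$T^{-p_k^s}$, the expectation becomes $\E(f_sg_k)$, where
\[
g_k=\prod_{i<s}f_i\circ T^{p_k^i-p_k^s}.
\]
A sum of sequences of velocity $v$ has velocity $v$. Thus
$(p_k^s-p_k^i)_k$ has velocity $v$ for each $i<s$, and for any fixed
$n$ the function $g_k$ is $\cC_n(v)$-measurable once $k$ is large. For
such $k$,
\begin{equation}\label{eq:cov}
|\E(f_sg_k)-\E f_s\,\E g_k|\le
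\big\|\E(f_s|\cC_n(v))-\E f_s\big\|_2\,\|g_k-\E g_k\|_2 .
\end{equation}
The last factor is bounded uniformly in $k$. The first factor tends to
$0$ as $n\to\infty$, by the reverse martingale theorem. Induction on
$s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Let $d=1$. We first prove that $\Pi_v=\cT(v)$ in any local system. By
Lemma~\ref{lem:skew}(1), it suffices to show that
$H(\alpha^{\Gamma_N(v)})=o(N)$ for every finite partition
$\alpha\subset\cT(v)$.

Take rationals $a<v<b$ and an integer $L\ge1$, and define $C_n$ and
$D_n$ with $I=[a,b]$. Put
\[
E_n=\Gamma_{Ln}(v)-(\lfloor Lnv\rfloor,Ln).
\]
This set has at most three points in each row. Its points satisfy
$-Ln\le t<0$ and $|x-tv|\le2$, and hence $\ell(x,t)\ge-2$ for both
forms $\ell$. For fixed $m$ and large $n$, \eqref{eq:lip} shows that
$p+Q_m\subset C_n$ for all $p\in E_n$ outside the lowest $m$ rows. By
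Lemmas~\ref{lem:tail}(2) and~\ref{lem:loc},
\begin{align*}
H\big(\alpha^{\Gamma_{Ln}(v)}\big)=H(\alpha^{E_n}|\cN)
&\le H(\xi^{D_n})+o(n)\\
&\le\big(2n+Ln(b-a)+1\big)H(\xi)+o(n).
\end{align*}
Taking $n=\lceil N/L\rceil$, we get
\[
\limsup_{N\to\infty}\frac1NH\big(\alpha^{\Gamma_N(v)}\big)\le
\Big(\frac2L+b-a\Big)H(\xi).
\]
The right side can be made arbitrarily small, so $\Pi_v=\cT(v)$.

Now let the system come from a CA of radius $r$. Let $\alpha\subset\Pi$
be a finite partition and $\delta>0$. Choose $m$ and $j$ with
$H(\alpha|\xi^{B_j\times\{-m\}})<\delta$. Let $\beta_n$ be the
partition generated by the $\xi_{x,-m}$ with $|x|\le(|v|+r)n+j+1$. It
determines $\xi^{p+(B_j\times\{-m\})}$ for every $p\in\Gamma_n(v)$, so
$H(\alpha^{\Gamma_n(v)}|\beta_n)\le3n\delta$. Since
$\alpha^{\Gamma_n(v)}\subset\Pi$, it follows that
\[
H\big(\alpha^{\Gamma_n(v)}\big)\le3n\delta+H(\beta_n)-H(\beta_n|\Pi).
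\]
As $h(\Pi)=0$, we have $h(\cR_{-m}|\Pi)=h(\cR_{-m})$, and so
$H(\beta_n)-H(\beta_n|\Pi)=o(n)$. Since $\delta$ is arbitrary,
$\Pi\subset\Pi_v$.

Finally, by Theorem~\ref{thm-1}, $h(\cT(v))=0$ for all but countably
many $v$. For these $v$ we have $\Pi_v=\cT(v)\subset\Pi$.
\end{proof}

The rational velocities form a countable set, but the independence in
Theorem~\ref{thm-2} applies to them as well.

\begin{cor}\label{cor:rational}
Let $F$ be a CA with an invariant c.p.e.\ measure $\mu$.
\begin{enumerate}
\item The Pinsker algebras of maps $T^{(y,q)}$, $q\ge1$, with pairwise
distinct ratios $y/q$ are independent.
\item If $d=1$ and the map $F$ has zero entropy with respect to $\mu$,
then $T^{(y,q)}$ is a Kolmogorov automorphism for all $y\ne0$ and
$q\ge1$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Theorem~\ref{thm-2} and Lemma~\ref{lem:skew}(3).
In (2), the Pinsker algebra of $T^{(0,1)}$ is $\cF$. By (1), that of
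$T^{(y,q)}$ is independent of $\cF$, and hence trivial.
\end{proof}

The next corollary says that correlations of a given size can persist
only at a bounded number of velocities.

\begin{cor}\label{cor:bessel}
Let $F$ be a CA with an invariant c.p.e.\ measure, and let $f$ and $g$
be real square integrable functions of the diagram. Let $m(v)$ be the
supremum of $\limsup_k|\Cov(f\circ T^{p_k},g)|$ over all sequences
$(p_k)$ of velocity $v$. Then
\[
\sum_{v\in\R^d}m(v)^2\le\Var(f)\Var(g).
\]
\end{cor}
\begin{proof}
Put $f_v=\E(f|\cT(v))-\E f$. If $g$ depends on finitely many
coordinates, then \eqref{eq:cov}, applied to $f$ and $g\circ T^{-p_k}$,
gives $m(v)^2\le\|f_v\|_2^2\Var(g)$. By approximation the same holds
for every $g$. The function $f_v$ is the projection of $f-\E f$ onto
the space of mean zero $\cT(v)$-measurable functions. These spaces are
mutually orthogonal by Theorem~\ref{thm-2}, so Bessel's inequality
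applies.
\end{proof}

\subsection{Stochastic case}
A \emph{probabilistic CA} is a Markov chain on $A^{\Z^d}$ of the form
\[
\xi_{x,t}=\phi\big((\xi_{x+y,t-1})_{|y|\le r},\,w_{x,t}\big),
\]
where the $w_{x,t}$ are independent and identically distributed. By an
\emph{interacting particle system} we mean a continuous time Markov
process on $A^{\Z^d}$ in which each transition changes a set of sites
of bounded diameter, with shift invariant rates of finite range.
Examples are Glauber dynamics, and exclusion processes with finitely
many species. In both cases, a shift invariant stationary distribution
$\mu$ gives a stationary diagram $(\xi_{x,t})$, which we observe at
integer times.

\begin{thm}\label{thm:stoch}
Theorems~\ref{thm-1} and~\ref{thm-2} and Corollary~\ref{cor:bessel}
hold for the diagram of any probabilistic CA or interacting particle
system with a shift invariant stationary distribution $\mu$, with the
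reference to $\tau^yF^q$ omitted. If $d=1$, then $\Pi_v=\cT(v)$ for
every $v$.
\end{thm}
\begin{proof}
These statements were proved above for local systems, so we only need
to check Definition~\ref{de:local}. For a probabilistic CA, take the
two-sided stationary version of the pair $(\xi,w)$. Then (L1) holds by
construction, and $\rho(j)=0$ for $j\ge r$.

For an interacting particle system, use the graphical construction of
Harris \cite{Ha}. Each site carries an independent marked Poisson
process. At each of its points, a neighborhood of the site of fixed
size is updated, as a function of the mark and of the current state of
that neighborhood. Let $w_{x,t}$ record the marked points at $x$ in the
interval $(t-1,t]$, with times measured from $t-1$. Again (L1) holds by
construction.

Tracing the updates backward from $(0,0)$, we see that $\xi_{0,0}$ is a
function of $(w_{x,0})_x$ and of the states in $B_R\times\{-1\}$, where
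the random radius $R$ is determined by $(w_{x,0})_x$. Moreover $R$ is
at most a constant times the length of the longest time-ordered chain
of updates in $(-1,0]$ which starts near the origin and in which
consecutive updates are within a fixed distance. The expected number of
such chains of length $k$ is at most $C^k/k!$ for some constant $C$.
Hence $\E R<\infty$. Since $\rho(j)\le\PP(R>j)\log\#A$, condition (L2)
holds.
\end{proof}

\section{Final remarks}
Call a velocity $v$ \emph{exceptional} if $h(\cT(v))>0$. For a c.p.e.\
measure this means that $\cT(v)$ is nontrivial. For a one-dimensional
CA it means that $\Pi_v\ne\Pi$. The following examples show that the
exceptional set can be infinite, can contain irrational velocities, and
can be dense.

\begin{pro}\label{pro:sharp}
\leavevmode
\begin{enumerate}
\item There is a one-dimensional CA on three symbols for which every
nonempty countable set $V\subset(0,1]$ is the exceptional set of some
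invariant measure.
\item Every nonempty set $V\subset\Q^d$ is the exceptional set of a
local system with constant noise in which $\mu$ is a product measure.
If $V$ is finite, the system can be taken to be a reversible CA with
the uniform measure.
\end{enumerate}
In all these examples $\sum_vh(\cT(v))=h(\mu)$.
\end{pro}
\begin{proof}
In each case we show that $h(\cT(v))\ge h_v>0$ for $v\in V$, where
$\sum_{v\in V}h_v=h(\mu)$. By Theorem~\ref{thm-1}, proved above for all
local systems, equality then holds and no other velocity is
exceptional.

(1) We use the traffic rule with two colors of cars. A site is empty or
holds a car, and a car moves one step to the right exactly when the
site on its right is empty. For $v\in(0,1]$, put $\lambda=v/(1+v)$, so
that $\lambda\le1/2$. Let $\vartheta$ be uniform in $[0,1)$, and put
\[
N(x,t)=\lfloor\vartheta+(1-\lambda)x-\lambda t\rfloor
=\lfloor\vartheta+(1-\lambda)(x-vt)\rfloor .
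\]
Let $(c_i)_{i\in\Z}$ be independent uniform colors, independent of
$\vartheta$. Place a car of color $c_{N(x,t)}$ at $(x,t)$ if
$N(x,t)>N(x-1,t)$, and leave $(x,t)$ empty otherwise. This diagram is
stationary.

To check the rule, let $s$ be the fractional part of
$\vartheta+(1-\lambda)x-\lambda t$. There is a car at $(x,t)$ exactly
when $s<1-\lambda$, and $(x+1,t)$ is empty exactly when $s<\lambda$. If
$\lambda\le s<1-\lambda$, the car with the same index is at $(x,t+1)$.
If $s<\lambda$, it is at $(x+1,t+1)$, and $(x,t+1)$ is empty. We thus
obtain an invariant measure $\mu_v$, with
$h(\mu_v)=(1-\lambda)\log2$.

The interval $[0,1)$ splits into $O(n)$ intervals of values of
$\vartheta$, on each of which $N(x,t)$ and $N(x-1,t)$ are constant for
all $(x,t)\in\Gamma_n(v)$. These values of $N$ are bounded
independently of $n$. Hence $H(\xi^{\Gamma_n(v)})=O(\log n)$ under
$\mu_v$.

Now let $\mu=\sum_{v\in V}\pi_v\mu_v$, with positive weights $\pi_v$
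that sum to $1$. The $\mu_v$ have distinct densities of cars, so they
are carried by disjoint $T$-invariant events $\Omega_v$. Let $\alpha_v$
be the partition that agrees with $\xi$ on $\Omega_v$ and has
$\Omega_v^c$ as one further atom. Then
$H(\alpha_v^{\Gamma_n(v)})=O(\log n)$, so
$\alpha_v\subset\Pi_v=\cT(v)$. Take
$h_v=h(\alpha_v)=\pi_vh(\mu_v)$.

(2) Write each $v\in V$ as $y_v/q_v$, with $y_v\in\Z^d$ and $q_v\ge1$.
Let $(z^v_p)_{p\in\Z^{d+1}}$ be a $\{0,1\}$-valued field that is
constant on the cosets of $\Z(y_v,q_v)$, has independent values on
different cosets, and takes the value $1$ with probability
$\pi_v\in(0,1/2]$. Put
\[
\xi^v_{x,t}=(z^v_{x,t},\dots,z^v_{x,t+q_v-1}),\qquad h_v=H(\xi^v_{0,0}).
\]
Each row of $\xi^v$ has a product law. Since
$z^v_{x,t+q_v}=z^v_{x-y_v,t}$, the field $\xi^v$ is the diagram of a
reversible CA of radius $|y_v|$.

Take these fields independent, and let $\xi=(\xi^v)_{v\in V}$. If $V$
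is finite, choose $\pi_v=1/2$. Otherwise choose the $\pi_v$ so small
that $\sum_v(1+|y_v|)h_v<\infty$. Then $\sum_vq_v\pi_v<\infty$, so
almost surely only finitely many entries of $\xi_{0,0}$ are nonzero,
and $\xi_{0,0}$ is discrete. Also
$h(\mu)=H(\xi_{0,0})=\sum_vh_v$ and
$\sum_j\rho(j)\le\sum_v|y_v|h_v<\infty$. Finally,
$\xi^v_{x,t}=\xi^v_{x-ky_v,\,t-kq_v}$ for every $k$. Hence the field
$\xi^v$ is $\cT(v)$-measurable, and $h(\cT(v))\ge h_v$.
\end{proof}

Our theorems do not decide whether a given velocity, such as $v=0$, is
exceptional for a given rule. We do not know whether a surjective CA
with the uniform measure can have infinitely many exceptional
velocities, nor whether the Kolmogorov property can be improved to the
Bernoulli property at almost every velocity. The proof uses classical
conditional entropy and the finiteness of $H(\xi)$ in an essential way,
so it does not apply to Hamiltonian lattices or to the quantum systems
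of \cite{AD,Do}.

\begin{thebibliography}{99}

\bibitem{AD} D. Ampelogiannis and B. Doyon, \emph{Almost everywhere
ergodicity in quantum lattice models}, Comm. Math. Phys. \textbf{404}
(2023); arXiv:2112.12730.

\bibitem{Be} K. R. Berg, \emph{Convolution of invariant measures,
maximal entropy}, Math. Systems Theory \textbf{3} (1969), 146--150.

\bibitem{BHS} F. Blanchard, B. Host and S. Ruette, \emph{Asymptotic
pairs in positive-entropy systems}, Ergodic Theory Dynam. Systems
\textbf{22} (2002), 671--686.

\bibitem{BL} M. Boyle and D. Lind, \emph{Expansive subdynamics}, Trans.
Amer. Math. Soc. \textbf{349} (1997), 55--102.

\bibitem{Do} B. Doyon, \emph{Hydrodynamic projections and the emergence
of linearised Euler equations in one-dimensional isolated systems},
Comm. Math. Phys. \textbf{391} (2022), 293--356.

\bibitem{GTW} E. Glasner, J.-P. Thouvenot and B. Weiss, \emph{Entropy
theory without a past}, Ergodic Theory Dynam. Systems \textbf{20}
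(2000), 1355--1370.

\bibitem{Ha} T. E. Harris, \emph{Nearest-neighbor Markov interaction
processes on multidimensional lattices}, Adv. Math. \textbf{9} (1972),
66--89.

\bibitem{He} G. A. Hedlund, \emph{Endomorphisms and automorphisms of
the shift dynamical system}, Math. Systems Theory \textbf{3} (1969),
320--375.

\bibitem{Kl} R. Kleveland, \emph{Mixing properties of one-dimensional
cellular automata}, Proc. Amer. Math. Soc. \textbf{125} (1997),
1755--1766.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of
diffeomorphisms.~I}, Ann. of Math. (2) \textbf{122} (1985), 509--539.

\bibitem{LLY} C. Liu, K. Liu and T. Yu, \emph{Directional ergodic
theorems, ergodicity, and weak mixing for $\Z^2$-actions},
arXiv:2611.10409.

\bibitem{LX} C. Liu and L. Xu, \emph{Directional Pinsker algebra and
its applications}, arXiv:2205.03801.

\bibitem{MK} A. Maruoka and M. Kimura, \emph{Condition for injectivity
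of global maps for tessellation automata}, Information and Control
\textbf{32} (1976), 158--162.

\bibitem{Mi} J. Milnor, \emph{On the entropy geometry of cellular
automata}, Complex Systems \textbf{2} (1988), 357--386.

\bibitem{Pa} K. K. Park, \emph{On directional entropy functions},
Israel J. Math. \textbf{113} (1999), 243--267.

\bibitem{PS} C. Pugh and M. Shub, \emph{Ergodic elements of ergodic
actions}, Compositio Math. \textbf{23} (1971), 115--122.

\bibitem{RRS} E. A. Robinson, Jr., J. Rosenblatt and A. A. \c{S}ahin,
\emph{Directional ergodicity and weak mixing for actions of $\R^d$ and
$\Z^d$}, arXiv:2203.06710.

\bibitem{RSa} E. A. Robinson, Jr. and A. A. \c{S}ahin,
\emph{Directional weak mixing and directional Kronecker for
$\Z^2$-actions}, arXiv:2611.10761.

\bibitem{Ro} V. A. Rokhlin, \emph{Lectures on the entropy theory of
measure-preserving transformations}, Russian Math. Surveys \textbf{22}
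(1967), no.~5, 1--52.

\bibitem{RS} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and
properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR
\textbf{141} (1961), 1038--1041.

\bibitem{RW} D. J. Rudolph and B. Weiss, \emph{Entropy and mixing for
amenable group actions}, Ann. of Math. (2) \textbf{151} (2000),
1119--1150.

\bibitem{Sh} M. A. Shereshevsky, \emph{K-property of permutative
cellular automata}, Indag. Math. (N.S.) \textbf{8} (1997), 411--416.

\bibitem{SR} M. Shirvani and T. D. Rogers, \emph{On ergodic
one-dimensional cellular automata}, Comm. Math. Phys. \textbf{136}
(1991), 599--605.

\bibitem{Si} Ya. G. Sinai, \emph{An answer to a question by J. Milnor},
Comment. Math. Helv. \textbf{60} (1985), 173--178.

\bibitem{WZ} T. Ward and Q. Zhang, \emph{The Abramov-Rokhlin entropy
addition formula for amenable group actions}, Monatsh. Math.
\textbf{114} (1992), 317--329.

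\end{thebibliography}
\end{document}
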